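\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\begin{document}

\begin{center}
{\Large \textbf{Exact Nucleation Rate in Liouville Gravity}}

\vspace{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\textbf{Abstract}

Metastability in two-dimensional gravity is studied at finite Liouville coupling, for two phases with independent central charges below $1$. For a thin wall which reflects the massless modes, the one-droplet decay rate is found in closed form at all values of the energy gap and the wall tension. The formula contains the semiclassical result of A.~and Al.~Zamolodchikov together with all loop corrections, and at small gap it gives the exponent which they conjectured. To control many-droplet effects we introduce a random lattice model of two dense loop phases separated by Ising walls. For non-integer exponents we prove that at low temperature it has a first order transition, near which the free energy is a convergent double series. With all nested droplets summed, the decay exponent is again the conjectured one. It does not depend on the central charge of the decaying phase.

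\vspace{0.3cm}

\textbf{Preliminaries.} A weakly metastable phase decays through rare droplets of the stable one \cite{Langer,KOV}. Let $\mu$ be the gap between the two energy densities and $\sigma$ the tension of the wall. The energy density $\mathcal E(\mu)$ of the decaying phase is defined at $\mu<0$, where this phase is stable, and is then continued analytically. As usual, we call
\begin{equation}
P=-2\,\mathrm{Im}\,\mathcal E(\mu+i0),\qquad \mu>0, \label{Pdef}
\end{equation}
the decay rate. On the flat plane $P\sim\exp(-\pi\sigma^2/\mu)$ and $\mu=0$ is an essential singularity. For the low temperature Ising model, Isakov \cite{Isakov} proved that the singularity survives the sum over all droplet configurations.

Gravity changes this picture. For a phase of central charge $c<1$ define $b\in(0,1)$ and $\delta>1$ by
\begin{equation}
c=13-6(b^2+b^{-2}),\qquad \delta=b^{-2}=\frac{13-c+\sqrt{(1-c)(25-c)}}{12}. \label{delta}
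\end{equation}
A.~and Al.~Zamolodchikov \cite{ZZ} found that at $b\to0$ the decay goes through a ``critical swelling'', with
\begin{equation}
P\sim\left(1+\pi b^2\sigma^2/\mu\right)^{-1/b^2} \label{PZZ}
\end{equation}
up to an undetermined prefactor. They conjectured that at any $b$ one has $P\sim\mu^{\delta}$ as $\mu\to0$, with $\delta$ that of the stable phase. This agrees with the exponent $3/2$ of the dynamical lattice Ising model \cite{BK}.

Nakayama \cite{Nak} extended the classical solution to arbitrary cosmological constants. The strongest evidence for the conjecture is due to Bourgine and Kostov \cite{BoKo}. They computed the scaling free energy of the gravitational $O(n)$ model in a magnetic field, and found the expansion expected from (\ref{delta}) and from droplets within droplets. In that model, however, the gap is identified with a fractional power of the field, and for $n\neq1$ the metastable phase is inferred from the singularity rather than constructed.

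Here both phases and the wall are explicit. We label the stable phase by $0$ and the decaying one by $1$, and obtain two results. The first is the one-droplet rate for a reflecting wall at arbitrary $c_0,c_1<1$, eq.~(\ref{Pgen}). At $c_0=c_1$ it reads
\begin{equation}
P=\mathcal N\sigma^2\,\frac{(1+s^{-2})^{5/2}}{(1+s^2)^{\delta}}\;{}_2F_1\!\left(\tfrac32,2;\delta+1;-s^{-2}\right),\qquad s^2=\frac{\sigma^2\sin\pi b^2}{\mu}, \label{Pmain}
\end{equation}
where $\mathcal N$ is independent of $\mu$ and $\sigma$. The second is a theorem for a lattice model with a first order transition between two massless phases. It shows that $P\sim\mu^{\delta_0}$ holds with any number of droplets, nested to any depth, and gives the amplitude at low temperature, eq.~(\ref{Plat}). The two derivations are independent.

\textbf{Round droplets in flat background.} We first record a formula which will serve as a check. Take a dilute gas of rigid circular droplets on the plane. The scale invariant measure on circles of perimeter $\ell$ is $\zeta\,d^2x\,d\ell/\ell^3$, where $\zeta$ is a fugacity. With a short distance cutoff $\ell_0$,
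\begin{equation}
\mathcal E=-\zeta\int_{\ell_0}^\infty\frac{d\ell}{\ell^3}\,e^{-\sigma\ell+\mu\ell^2/4\pi}. \label{Eflat}
\end{equation}
After continuation to $\mu>0$ the contour runs to the saddle $\ell_{\rm c}=2\pi\sigma/\mu$ and then turns upwards. Only the vertical part contributes to (\ref{Pdef}). With $E=\pi\sigma^2/\mu$,
\begin{equation}
P=\zeta e^{-E}\int_{-\infty}^\infty\frac{e^{-\mu v^2/4\pi}\,dv}{(\ell_{\rm c}+iv)^3}
=\frac{\sqrt\pi}{4}\,\zeta\sigma^2E^{-5/2}e^{-E}\left(1-\frac3E+\ldots\right). \label{Pflat}
\end{equation}

\textbf{Nucleation in quantum Liouville gravity.} We use two known amplitudes. The partition function of a sphere of area $A$ is proportional to $A^{-\delta-2}$ \cite{KPZ}. That of an unmarked disk of area $A=\int e^{2b\phi}$ and perimeter $\ell=\oint e^{b\phi}$, as a density in $dA\,d\ell$, is proportional to
\begin{equation}
D(A,\ell)=\ell^{\delta-2}A^{-\delta-1}\exp\left(-\frac{\ell^2}{4A\sin\pi b^2}\right). \label{disk}
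\end{equation}
This was found in \cite{FZZ} and proved in \cite{ARS}.

By a reflecting wall we mean one which imposes a conformal boundary condition on the matter on each side. The two sides then share only their length. A sphere with one wall consists of two disks glued with the measure $\ell\,d\ell$, where the factor $\ell$ counts relative twists. At $b_0=b_1$ this gluing produces exactly the Liouville sphere with an independent conformally invariant random loop on it \cite{AHS}. A similar gluing was used in \cite{ACW} to describe line defects at positive cosmological constant.

Give the phases $1$ and $0$ the energy densities $0$ and $-\mu$. The one-wall partition function at total area $A$ is
\begin{equation}
Z^{(1)}(A)\propto\int_{\ell_0}^\infty\ell\,d\ell\,e^{-\sigma\ell}\int_0^AdA'\,e^{\mu A'}D_0(A',\ell)\,D_1(A-A',\ell). \label{Z1}
\end{equation}
It is to be compared with $Z^{(0)}(A)\propto A^{-\delta_1-2}$.

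Let $\mu<0$ and $A\to\infty$. The region $A'>A/2$ contributes $O(e^{\mu A/2})$. In the region $A'<A/2$ the quantity $A^{\delta_1+1}D_1(A-A',\ell)$ is bounded by $2^{\delta_1+1}\ell^{\delta_1-2}$ and tends to $\ell^{\delta_1-2}$. By dominated convergence $Z^{(1)}/(AZ^{(0)})$ has a limit. The correction is therefore extensive, and the limit is $-\mathcal E$. The remaining area integral is
\[
\int_0^\infty D_0(A',\ell)\,e^{\mu A'}dA'\propto\ell^{-\delta_0-2}\,k\!\left(\ell\sqrt{\frac{-\mu}{\sin\pi b_0^2}}\right),\qquad
k(z)=\frac{2(z/2)^{\delta_0}K_{\delta_0}(z)}{\Gamma(\delta_0)},
\]
with $k(0)=1$. We collect all constant factors, including those of the matter, in the wall fugacity $\zeta$. Then
\begin{equation}
\mathcal E=-\zeta\int_{\ell_0}^\infty d\ell\;\ell^{\delta_1-\delta_0-3}\,e^{-\sigma\ell}\,k\!\left(\ell\sqrt{\frac{-\mu}{\sin\pi b_0^2}}\right). \label{Egrav}
\end{equation}

For $\mathrm{Re}\,z\geq0$ the function $k(z)$ grows at most as a power. So, unlike (\ref{Eflat}), the integral (\ref{Egrav}) converges up to the cut $\mu>0$, and the contour need not be deformed. On the upper side of the cut $z=-ip\ell$, where $p^2=\mu/\sin\pi b_0^2$. The identity $(-iu)^\delta K_\delta(-iu)=\frac{i\pi}2u^\delta H^{(1)}_\delta(u)$ gives
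\begin{equation}
P=\frac{2\pi\zeta}{\Gamma(\delta_0)}\left(\frac p2\right)^{\delta_0}\int_0^\infty d\ell\;\ell^{\delta_1-3}e^{-\sigma\ell}J_{\delta_0}(p\ell). \label{PJ}
\end{equation}
We have sent $\ell_0\to0$, which is allowed because $\delta_0+\delta_1>2$. Integrate the Bessel series term by term at $p<\sigma$ and continue in $p$. With $s=\sigma/p$ the result is
\begin{align}
P&=\mathcal N\,\sigma^{2+\delta_0-\delta_1}s^{-2\delta_0}\,{}_2F_1\!\left(\frac{\delta_0+\delta_1-2}2,\frac{\delta_0+\delta_1-1}2;\delta_0+1;-s^{-2}\right), \label{Pgen}\\
\mathcal N&=\frac{2\pi\zeta\,\Gamma(\delta_0+\delta_1-2)}{4^{\delta_0}\,\Gamma(\delta_0)\Gamma(\delta_0+1)}. \nonumber
\end{align}
As $\mu\to0$ this is a non-zero multiple of $\mu^{\delta_0}$. The decaying phase affects the power of $\sigma$ but not that of $\mu$.

At $\delta_0=\delta_1=\delta$, Euler's transformation turns (\ref{Pgen}) into (\ref{Pmain}). The last factor there is
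\begin{equation}
{}_2F_1\!\left(\tfrac32,2;\delta+1;-s^{-2}\right)=\delta(\delta-1)\int_0^1\frac{u(1-u)^{\delta-2}\,du}{(1+u/s^2)^{3/2}}. \label{Euler}
\end{equation}
It is positive and lies between $1-3/((\delta+1)s^2)$ and $1$. Thus at $b\to0$ with $s$ fixed, $(1+s^2)^{-\delta}$ reproduces (\ref{PZZ}), the one-loop factor is $\sigma^2(1+s^{-2})^{5/2}$, and (\ref{Euler}) sums the higher loops.

If instead $b\to0$ with $\mu$ and $\sigma$ fixed, then $\delta s^2\to E$ and $\mathcal N\simeq\frac{\sqrt\pi}4\zeta\delta^{-5/2}$, while (\ref{Euler}) tends to $1-3/E+\ldots$. We recover (\ref{Pflat}) with its normalization. The droplets are round in this limit because (\ref{disk}) concentrates at $A=\ell^2/4\pi$.

Far from the classical limit, at $c=0$, the rate is elementary:
\begin{equation}
P=\tfrac32\,\mathcal N\sigma^2\left[(1+s^{-2})\arctan(1/s)-1/s\right].
\end{equation}

\textbf{Two-phase loop model.} Eq.~(\ref{Pgen}) is of first order in $\zeta$. At $\mu\to0$ the swelling is large and itself contains many droplets, so it is not evident that the exponent survives. We settle this question on a lattice.

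Take a triangulation of the sphere with $N$ vertices, multiple edges and self-loops being allowed. Cover it by disjoint loops so that each triangle is traversed once. Give every domain between the loops, and the vertices in it, a label $j=0,1$. The weights are as follows.
\begin{itemize}
\item A loop of $k$ triangles with label $j$ on both sides weighs $n_j2^{-k}$.
\item A loop of $k$ triangles between different labels is a wall and weighs $w^k$.
\item A vertex weighs $t_0=te^h$ or $t_1=te^{-h}$, according to its label.
\end{itemize}
The labels are Ising spins in a magnetic field $h$, and small $w$ means low temperature. Each phase is the dense $O(n_j)$ loop gas \cite{GK}, which is massless without any tuning. Its central charge is given by (\ref{delta}) with
\begin{equation}
n_j=-2\cos(\pi/\delta_j). \label{n}
\end{equation}
The model extends the twofold loop model of \cite{BBG}, in which every loop is a wall. Its shortest walls act as the touching interactions of \cite{touch}.

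Let $Z=\sum_NZ_N(h)t^N$ be the sum over configurations, with the usual symmetry factors. Let $t_*(h)$ be its first singularity at $t>0$. The specific free energy is $\mathcal E(h)=\log t_*$. If $n_0,n_1>0$, that is $-2<c_j<1$, the weights are positive and $\mathcal E=-\limsup N^{-1}\log Z_N$ by Pringsheim's theorem. The next two sections prove the following statement.

\medskip
\textit{Theorem. Let $\delta_0,\delta_1>1$ be non-integer and let $w>0$ be small enough. Then $\mathcal E(h)$ consists of two analytic branches which meet at a point $h_*$, where the slope drops by $\Delta=2+O(w)$. Put $\mu=\Delta\,(h-h_*)$. At small $\mu<0$ there is an absolutely convergent expansion}
\begin{equation}
\mathcal E=\mathcal E_*+\sum_{k\geq1,\;l\geq0}e_{kl}\,(-\mu)^{k+l(\delta_0-1)}. \label{series}
\end{equation}
\textit{Its continuation to $\mu>0$ satisfies}
\begin{equation}
\lim_{\mu\to+0}\frac P{\mu^{\delta_0}}=-4B_0\sin(\pi\delta_0)\,w^2\,(1+O(w))\neq0, \label{Plat}
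\end{equation}
\textit{where $B_j$ is the value, for phase $j$, of}
\begin{equation}
B=\frac{2-n}{(2+n)^2(\delta-1)}\left(\frac{\delta-1}{2\delta}\right)^{2\delta-2}. \label{B}
\end{equation}
\textit{The same holds on the other side of $h_*$ with the phases exchanged.}
\medskip

The configurations are the planar diagrams of two Gaussian Hermitian matrices $X_0,X_1$ with 't~Hooft couplings $t_0,t_1$. A loop of length $k$ is the vertex $\frac{n_j}{2k}\mathrm{tr}[(X_j\otimes1+1\otimes X_j)/2]^k$, and a wall is the vertex $\frac1k\mathrm{tr}[w(X_0\otimes1+1\otimes X_1)]^k$. Let $F^{(j)}_k$ be the planar moments of $X_j$, with $F_0^{(j)}=t_j$. A triangulation has $N-2$ edges not crossed by loops, so
\begin{equation}
\sum_j\left(F_2^{(j)}-t_j^2\right)=\sum_N2(N-2)Z_Nt^N. \label{F2}
\end{equation}

In terms of the eigenvalues $x$ of $1-X_j$, the sums over $k$ give a factor $(x+x')^{-n_j/2}$ for each ordered pair within a phase, and $(x+x'+w^{-1}-2)^{-1}$ for each pair from different phases. The resolvents $W_j(x)=\sum_k(-1)^kF_k^{(j)}(x-1)^{-k-1}$ therefore obey, on their cuts,
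\begin{equation}
W(x+i0)+W(x-i0)+nW(-x)=V'(x)\equiv x-1+U(x), \label{saddle}
\end{equation}
with $W\sim t/x$ at infinity. Here $(W,n,t,U)$ stands for $(W_j,n_j,t_j,U_j)$, and
\begin{equation}
U_j(x)=-W_{1-j}(2-w^{-1}-x). \label{coupling}
\end{equation}
These equations include all nested droplets.

We take one standard fact as input \cite{BIPZ,BBG}. At small $t$ and $U$ the planar series converges and is analytic in $(t,U)$. For real data its sum is bounded, is analytic off one cut $[a_-,a_+]$ near $x=1$, and solves (\ref{saddle}). In this regime $nW(-x)$ and $U$ are just small analytic corrections to a Gaussian potential.

\textbf{One phase in a weak potential.} In this section $U$ is a given function. Eq.~(\ref{saddle}) was solved in \cite{GK} at $U=0$ and in \cite{EK} for general potentials, and its critical exponent is known from those works. We need control which is uniform in $U$, so we derive what is required, using an elliptic parametrization as in \cite{EK}.

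Call a function of $\epsilon$ a \emph{$\delta$-series} if it equals $\mathrm{const}+\epsilon H(\epsilon,\epsilon^{\delta-1})$ with $H$ analytic at $(0,0)$. It may depend analytically on parameters. Its lowest non-integer power is $\epsilon^\delta$. If $\epsilon'=\epsilon H$ with $H(0,0)\neq0$, then every $\delta$-series in $\epsilon$ is also one in $\epsilon'$. Indeed, the map $(\epsilon,\xi)\mapsto(\epsilon H,\xi H^{\delta-1})$ is invertible at the origin and preserves the line $\epsilon=0$.

Fix a large $R$. We regard $U$ and $W$ as bounded analytic functions in $|x|<R$ and $|x|>R$ respectively, with the supremum norms.

\medskip
\textit{Lemma. For $U$ in a small ball there is an analytic function $t_{\rm c}(U)$ with the following properties. Put $t=(1-\epsilon)t_{\rm c}(U)$. Then $W$ continues analytically in $(\epsilon,U)$ to all $0<\epsilon\leq1$, and near $\epsilon=0$ it is a $\delta$-series. For constant $U$,}
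\begin{equation}
t_{\rm c}=\frac{(1-U)^2}{2(2+n)}. \label{tc}
\end{equation}
\textit{The coefficient of $\epsilon^\delta$ in $W$ is $O(x^{-2})$, and at $U=0$ it equals $-Bx^{-2}+O(x^{-3})$.}
\medskip

The proof has five steps. We write $g=1/\delta$ and $\theta=1-g$.

\textit{1. Homogeneous solutions.} Trade $a_\pm$ for parameters $\beta,L>0$ through the elliptic function
\begin{equation}
x=-\beta\sum_{k\in\mathbb Z}\frac1{\cosh(\tau+2kL)}. \label{xtau}
\end{equation}
It maps the rectangle with corners $0,L,L+i\pi,i\pi$ onto a half-plane. The corners go to $-a_+,-a_-,a_-,a_+$, and the points $i\pi/2$ and $L+i\pi/2$ go to $\infty$ and $0$.

Let $\mathcal H$ be the space of functions which are analytic off $[a_-,a_+]$, infinity included, have at most inverse square root singularities at $a_\pm$, and obey $f(x+i0)+f(x-i0)=nf(-x)$. As functions of $\tau$ they are even and $2L$-periodic, and satisfy $f(\tau+i\pi)+f(\tau-i\pi)=nf(\tau)$. They have at most simple poles at $i\pi$ and $L+i\pi$. A solution without these poles extends to an entire function, which is bounded because $|n|<2$. It is then constant, and hence zero. So $\mathcal H$ is two-dimensional, with the basis
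\begin{equation}
\phi_+(\tau)=\sum_{k\in\mathbb Z}\frac{\sinh g(\tau+2kL)}{\sinh(\tau+2kL)},\qquad\phi_-(\tau)=\phi_+(\tau+L). \label{phi}
\end{equation}

At $x=\infty$ these functions equal $\sin(\pi g/2)\sum_m\cosh(gmL)/\cosh(mL)>0$, where $m$ runs over the even integers for $\phi_+$ and the odd ones for $\phi_-$. Let $f_\pm$ be $\phi_\pm$ normalized to $1$ at $x=\infty$. The jump of $\phi_+$ is proportional to $\sum_k\cosh g(\tau+2kL)/\sinh(\tau+2kL)$. The function $\cosh g\tau/\sinh\tau$ is odd and decreases for $\tau>0$. Pairing $k$ with $-k-1$ then shows that the sum is positive on $(0,L)$ and negative on $(L,2L)$. Since $f_+\to+\infty$ as $x$ decreases to $a_+$, we have
\begin{equation}
f_\pm(x)=1\pm\int_{a_-}^{a_+}\frac{\varrho_\pm(z)\,dz}{x-z},\qquad\varrho_\pm>0. \label{pos}
\end{equation}

\textit{2. Reduction to two equations.} For $f\in\mathcal H$ we have
\begin{equation}
W(x)\left[f(x)-\tfrac n2f(-x)\right]-W(-x)\left[f(-x)-\tfrac n2f(x)\right]=\oint\frac{dz}{2\pi i}\,\frac{x\,V'(z)f(z)}{x^2-z^2}, \label{bilinear}
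\end{equation}
where $|z|=R/2<|x|$. To see this, note that the left side is odd and vanishes at infinity. By (\ref{saddle}), its jump across $[a_-,a_+]$ is $V'/2$ times that of $f$. Cauchy's formula then gives (\ref{bilinear}). The $1/x$ terms yield
\begin{equation}
\oint\frac{dz}{2\pi i}\,V'(z)f(z)=(2-n)\,t\,f(\infty). \label{cond}
\end{equation}
With $f=f_\pm$, eq.~(\ref{cond}) gives two conditions on $\beta,L,t$, and (\ref{bilinear}) gives two linear equations for $W(\pm x)$. Their determinant is proportional to
\[
f_+(x)f_-(-x)-f_+(-x)f_-(x)\simeq\frac2x\int(\varrho_++\varrho_-)\,dz,
\]
which is non-zero at large $x$. So it is enough to continue the solution of (\ref{cond}).

\textit{3. No singularity at finite $L$.} Let $U=0$. The difference of the two conditions is $\int(z-1)(\varrho_++\varrho_-)\,dz=0$. At fixed $L$ the densities depend only on $z/\beta$, so this equation has exactly one positive root $\beta$, and the root is simple. The other condition gives $t=T(L)$. We claim that $T'(L)\neq0$.

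By (\ref{pos}) there is $\lambda\in(0,1)$ such that $f=\lambda f_++(1-\lambda)f_-$ has no $1/x$ term. Define $W$ by $(2-n)W'=1-f$ and $W(\infty)=0$. It solves the derivative of (\ref{saddle}), and hence (\ref{saddle}) itself with $V'=x-\mathrm{const}$. By (\ref{cond}) and our choice of $\beta$ the constant is $1$. So this is the function of step 2, and it has non-zero square root terms at both $a_\pm$.

Suppose $T'(L)=0$. Then $x\,dW/dL$ belongs to $\mathcal H$ and vanishes at infinity, so it is a multiple of $f_+-f_-$. It also vanishes at $x=0$, where $f_+-f_-<0$ by (\ref{pos}). Hence $dW/dL=0$, and both $a_\pm$ are stationary. This is impossible, because $L$ is a smooth function of $a_\pm$.

Small $t$ corresponds to small $L$, so $T$ increases. By the implicit function theorem the solution is analytic in $(t,U)$ for $L$ in any compact range and $U$ small.

\textit{4. The limit $L\to\infty$.} Put $y=e^{-2gL}$ and $\eta=e^{-2\theta L}=y^{\delta-1}$. Expanding the terms of (\ref{phi}) in exponentials gives
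\[
\phi_-=\sum_\alpha\pm\frac{\cosh\alpha\tau}{\sinh\alpha L},\qquad
\phi_+=\frac{\sinh g\tau}{\sinh\tau}+\sum_\alpha\pm\,e^{-\alpha L}\frac{\cosh\alpha\tau}{\sinh\alpha L},
\]
where $\alpha=2m+1\mp g$ and $m\geq0$. The smallest $\alpha$ is $\theta$, and $e^{-(\alpha-\theta)L}$ is either $(y\eta)^m$ or $y(y\eta)^m$. Therefore, near $\tau=i\pi/2$, the basis
\begin{align}
\chi_1&=\phi_-\sinh\theta L=\cosh\theta\tau-y\cosh(2-\theta)\tau+O(y\eta),\nonumber\\
\chi_2&=\phi_+-e^{-\theta L}\phi_-=\frac{\sinh g\tau}{\sinh\tau}+O(y\eta) \label{chi}
\end{align}
is analytic in $y$ and $\eta$ taken as independent variables. So is $\beta/x=-\cosh\tau+O(y\eta)$. At $y=0$ none of these functions depends on $\eta$.

Put $C=\cos(\pi\theta/2)$ and $S=\sin(\pi\theta/2)$, so that $2+n=4C^2$ and $2-n=4S^2$. Up to terms $O(y\eta)$ and $O(x^{-3})$,
\begin{align*}
\chi_1&=C(1+y)+S\left[(2-\theta)y-\theta\right]\frac\beta x-\frac C2\left[\theta^2+(2-\theta)^2y\right]\frac{\beta^2}{x^2},\\
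\chi_2&=C+gS\,\frac\beta x+\frac C2(1-g^2)\frac{\beta^2}{x^2}.
\end{align*}
With $\beta=vS/C$ and $\hat t=(2+n)t$, the conditions (\ref{cond}) at $U=\eta=0$ become
\begin{align}
\theta v-\tfrac12\theta^2v^2-\hat t&=y\left[\hat t+(2-\theta)v+\tfrac12(2-\theta)^2v^2\right],\nonumber\\
\tfrac12(1-g^2)v^2-gv-\hat t&=0. \label{crit}
\end{align}
At $y=0$ the positive solution is $v=1/\theta$, $\hat t=1/2$. There the Jacobian matrix in $(v,\hat t)$ has rows $(0,-1)$ and $(1,-1)$, so it is invertible. The first equation gives $\hat t=\frac12-2y/\theta^2+O(y^2)$.

It follows that $\beta$, $t$ and $W$ are analytic in $(y,\eta,U)$ and independent of $\eta$ at $y=0$. They are thus $\delta$-series in $y$. By uniqueness of the positive root $\beta$, this branch continues that of step 3. Define $t_{\rm c}(U)$ as the value of $t$ at $y=0$. Then $\epsilon=yH(y,\eta,U)$ with $H(0,0,0)=4/\theta^2$, so $W$ is a $\delta$-series in $\epsilon$. Eq.~(\ref{tc}) follows from $\hat t=1/2$ by rescaling $x$ and $W$ with $1-U$.

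\textit{5. The singular coefficient.} The $1/x$ term of $W$ is $(1-\epsilon)t_{\rm c}$, so the coefficient of $\epsilon^\delta$ is $O(x^{-2})$. At $U=0$ the function $x\,\partial_tW$ lies in $\mathcal H$, equals $1$ at infinity and vanishes at $x=0$. The values of $\phi_\pm$ at $x=0$ are those of $\phi_\mp$ at $x=\infty$. Let $r$ be the value of $\phi_-/\phi_+$ at $x=\infty$. By (\ref{chi}), $r^2=4\eta/(1+\eta)^2+O(y)$. Hence
\[
x\,\partial_tW=\frac{f_+-r^2f_-}{1-r^2}=\frac1C\left[\chi_2+\frac{2\eta}{1-\eta}(\chi_2-\chi_1)\right]+O(y).
\]
Since $\delta$ is not an integer, the $O(y)$ terms do not contain the power $\epsilon^{\delta-1}$. The coefficient of $\epsilon^{\delta-1}x^{-2}$ in $\partial_tW$ is therefore
\[
\frac{2S^2}{\theta C^2}\left(\frac{\theta^2}4\right)^{\delta-1}=\frac{\delta B}{t_{\rm c}},
\]
with $B$ as in (\ref{B}). Integration in $t$ completes the proof of the Lemma.

\medskip
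At $U=0$, multiplying (\ref{saddle}) by $x$ and integrating against the eigenvalue density gives $F_2=F_1+(1-n/2)t^2$. So both $F_1$ and $F_2$ contain the term $B\epsilon^\delta$.

The case $n=1$ provides a check. The configurations are then quadrangulations with a free choice of diagonal in each face, and Tutte's enumeration \cite{Tutte} gives $F_1=[(1-6t)^{3/2}-1+9t]/27$. This agrees with $t_{\rm c}=1/6$ and $B=1/27$.

\textbf{Two-phase vacuum energy.} We now impose (\ref{coupling}), taking $(\epsilon_0,\epsilon_1)\in[0,1]^2$ as the independent variables. Since $W$ vanishes at infinity, the linear map $W\mapsto-W(2-w^{-1}-x)$ has norm $O(w)$. By the Lemma, and because $\delta_j>1$, the functions $W_j$ and their first derivatives in $\epsilon_j$ and $U_j$ are uniformly bounded on a slightly smaller ball. Hence at small $w$ eq.~(\ref{coupling}) is a contraction for the pair $(U_0,U_1)$.

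The fixed point and its first derivatives are $O(w)$. It is analytic in $\epsilon_j$ for $\epsilon_j>0$. Near $\epsilon_j=0$ it is a $\delta_j$-series, as one sees by treating $\epsilon_j^{\delta_j-1}$ as an independent parameter. By uniqueness it coincides with the planar series at small $t_0,t_1$. The vertex weights are recovered from
\begin{equation}
\log t_j=\log(1-\epsilon_j)+\log t_{{\rm c},j}(U_j). \label{tmap}
\end{equation}

In the variables $\log(1-\epsilon_j)$ the map (\ref{tmap}) is a translation, up to terms which are $O(w)$ together with their first derivatives. A line of constant $h=\frac12\log(t_0/t_1)$ is therefore a curve along which both $\epsilon_j$ decrease as $t$ grows, and $t$ is an analytic coordinate on it. Let $h_*$ be the value of $h$ at the corner $\epsilon_0=\epsilon_1=0$. The curve ends on the side $\epsilon_1=0$ if $h<h_*$, and on the side $\epsilon_0=0$ if $h>h_*$.

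The function (\ref{F2}) is analytic along the curve up to the end point. At an end point on the side $\epsilon_j=0$, with $t=t_*$, it contains the term $(B_j+O(w))(1-t/t_*)^{\delta_j}$. So the end point is indeed the first singularity, and the two sides are the two branches of $\mathcal E=\frac12\log t_0t_1$. By (\ref{tmap}) they are analytic for $h\neq h_*$, with slopes $1+O(w)$ at $h<h_*$ and $-1+O(w)$ at $h>h_*$. This is the first order transition. To first order in $h-h_*$, the variable $\mu$ is the difference between the two branches.

Consider the branch $\epsilon_1=0$, on which phase $1$ is the infinite one. All quantities on it are $\delta_0$-series in $\epsilon_0$, and $-\mu=(1+O(w))\epsilon_0+\ldots$. Hence $\mathcal E$ is a $\delta_0$-series in $-\mu$. This is (\ref{series}).

It remains to show that the singular term does not cancel. Let $[\,\cdot\,]$ denote the coefficient of $\epsilon_0^{\delta_0}$. The Lemma and (\ref{coupling}) give
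\[
[U_1]=B_0w^2+O(w^3)+O(w)[U_0],\qquad[U_0]=O(w)[U_1].
\]
So $[U_1]$ is the constant $B_0w^2$ up to $O(w^3)$, and $[U_0]=O(w^3)$. By (\ref{tc}) and (\ref{tmap}),
\[
[\log t_1]=-2B_0w^2+O(w^3),\qquad[\log t_0]=O(w^3).
\]
Now write $\mathcal E=h+\log t_1$ and express $\epsilon_0$ through $\mu$. The relation between them has a singular coefficient $O(w^2)$, and $\partial\log t_1/\partial\epsilon_0=O(w)$. The substitution therefore changes the result only at order $w^3$, and
\begin{equation}
e_{11}=-2B_0w^2\,(1+O(w)).
\end{equation}
The convergent series (\ref{series}) continues to $\mu+i0$ by $-\mu=e^{-i\pi}\mu$. The integer powers stay real, and the lowest non-integer power gives (\ref{Plat}). The Theorem is proved.

\textbf{Discussion and Speculations.} The two calculations agree on the mechanism. The infinite phase sits exactly at its critical point and responds analytically to the droplets. The singularity comes from the other phase, whose cosmological constant passes through zero. This justifies, in both settings, the punctured sphere picture proposed in \cite{ZZ}. Nested droplets change the amplitude and produce the further powers in (\ref{series}), a structure anticipated in \cite{BoKo}.

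One consequence needs no analytic continuation. For positive weights $1<\delta_0<2$, so by (\ref{series}) the susceptibility of phase $1$ diverges as $(h_*-h)^{\delta_0-2}$ on approach to the first order transition. An equilibrium measurement in one phase thus determines the central charge of the other.

The results have definite limits. The rate is defined by (\ref{Pdef}), and real time dynamics is not treated. The Theorem requires small $w$ and excludes integer $\delta_j$, in particular $c=1$. For $c_j<-2$ its weights are not positive, and (\ref{Plat}) is only a discontinuity, of either sign. The same caution applies to (\ref{Pgen}) at large $\mu$ when $\delta_1$ is much larger than $\delta_0$. Finally, the crossover function (\ref{Pgen}) belongs to the reflecting thin wall at first order in $\zeta$. We do not claim that it describes the lattice model at finite $\mu$.

At $c_0=c_1$ the wall may instead be transparent to the massless modes, and then its shape fluctuates even as $b\to0$. In flat space these fluctuations multiply (\ref{Pflat}) by a factor proportional to $(\sigma\ell_{\rm c})^{3/2}$, which leads to $P=(\mu/2\pi)e^{-E}$ \cite{Vol}. On the critical swelling $\sigma\ell_{\rm c}=2\delta s^2/(1+s^2)$. If the same factor applies there, (\ref{Pmain}) suggests the one-loop rate $P\simeq(\mu/2\pi)(1+s^2)^{1-\delta}$, again with the exponent $\delta$ at small $\mu$. This last formula is a guess, and we have not derived it.

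\end{document}
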